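\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\AAA}{\mathcal{A}}
\newcommand{\CCC}{\mathcal{C}}
\newcommand{\EEE}{\mathcal{E}}
\newcommand{\III}{\mathcal{I}}
\newcommand{\KKK}{\mathcal{K}}
\newcommand{\LLL}{\mathcal{L}}
\newcommand{\MMM}{\mathcal{M}}
\newcommand{\NNN}{\mathcal{N}}
\newcommand{\OOO}{\mathcal{O}}
\newcommand{\XXX}{\mathcal{X}}
\newcommand{\VVV}{\mathcal{VG}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
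\newcommand{\kk}{\Bbbk}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\symm}{\mathfrak{S}}
\newcommand{\VG}{\mathrm{VG}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Flat}{Flat}
\DeclareMathOperator{\Rees}{Rees}
\DeclareMathOperator{\Sep}{Sep}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Imag}{Im}

\begin{document}

\title{Topological models for big Varchenko--Gelfand rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rhoades attached to a conditional oriented matroid $\MMM$ a graded ring $\widehat{\VVV}_\MMM$ whose dimension counts covectors. He asked whether, for the braid arrangement, this ring is the cohomology of an enlargement of the configuration space $\Conf_n(\RR^3)$. We show that it is. The enlargement is a smooth manifold in which $\Conf_n(\RR^3)$ is open and dense, and the construction works for any real arrangement in any open convex set. For an arbitrary conditional oriented matroid, realizable or not, we give an explicit compact space with a circle action whose cohomology is $\widehat{\VVV}_\MMM$ and whose equivariant cohomology is the corresponding Rees algebra. We also sharpen Rhoades's presentation of $\widehat{\VVV}_\MMM$ to one which uses only the circuits of $\MMM$. These results hold over $\ZZ$ and respect symmetries.
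\end{abstract}

\maketitle

\section{Introduction}
\label{sec:Introduction}

Let $\kk$ be a nonzero commutative ring; all cohomology has coefficients in $\kk$ unless stated otherwise. The functions on the chambers of a real hyperplane arrangement form a filtered algebra whose associated graded algebra is known to be a cohomology ring. We prove the same for functions on faces and, more generally, for functions on the covectors of any conditional oriented matroid. We begin with the algebras and then turn to the spaces.

\subsection{Topes and covectors}
Let $\III$ be a finite set. A {\em signed subset} is a map $X : \III \to \{+,-,0\}$, and we identify the three signs with $1,-1,0$. Write $\Supp(X)$ for the support of $X$ and $\Flat(X)$ for its zero set. The composition $X \circ Y$ agrees with $X$ on $\Supp(X)$ and with $Y$ elsewhere, and $\Sep(X,Y)$ is the set of $i$ with $X(i)Y(i) = -1$. Following Bandelt, Chepoi, and Knauer \cite{BCK}, a {\em conditional oriented matroid} is a set $\MMM$ of signed subsets, called {\em covectors}, with two properties.
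\begin{enumerate}
\item (Face Symmetry) For $X,Y \in \MMM$ we have $X \circ -Y \in \MMM$.
\item (Strong Elimination) For $X,Y \in \MMM$ and $i \in \Sep(X,Y)$, some covector vanishes at $i$ and agrees with $X \circ Y$ off $\Sep(X,Y)$.
\end{enumerate}
Such a set is closed under composition. It is an oriented matroid when it contains the zero vector. We assume that $\MMM$ is nonempty and has no {\em coloops}, that is, no elements at which every covector vanishes. (Deleting coloops does not affect the ring $\widehat{\VVV}_\MMM$ below.) The {\em topes} are the covectors with full support, and the sets $\Flat(X)$ for $X \in \MMM$ form the poset of {\em flats} $\LLL(\MMM)$.

\begin{example}
\label{ex:arrangement}
Let $\AAA$ be the arrangement defined by nonconstant affine forms $\alpha_i$, $i \in \III$, on a finite-dimensional real vector space $V$. Let $\KKK \subseteq V$ be nonempty, open, and convex. The sign vectors $(\sgn \alpha_i(x))_{i \in \III}$ of the points $x \in \KKK$ form a conditional oriented matroid. Its covectors are the faces of $\AAA$ which meet $\KKK$.
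\end{example}

For a nonempty order ideal $\OOO \subseteq \LLL(\MMM)$, put
\[
\MMM_\OOO := \{X \in \MMM \,:\, \Flat(X) \in \OOO\},
\]
and let $A = \VG_{\MMM,\OOO}$ be the algebra of functions $\MMM_\OOO \to \kk$. It is generated by the indicator functions $y_i^+, y_i^-, z_i$ of the conditions $X(i) = +,-,0$. Let $A_{\leq d}$ consist of the polynomials of degree at most $d$ in these generators, and set
\begin{equation}
\gr A := \bigoplus_{d \geq 0} A_{\leq d}/A_{\leq d-1}, \qquad \Rees A := \bigoplus_{d \geq 0} A_{\leq d} \cdot u^d \subseteq A[u].
\end{equation}
The two extreme choices of $\OOO$ matter most. If $\OOO = \{\varnothing\}$, then $\MMM_\OOO$ is the set of topes and $\gr A$ is the graded Varchenko--Gelfand ring $\VVV_\MMM$ of \cite{VG, GR, DB, DPW}. If $\OOO = \LLL(\MMM)$, then $\gr A$ is the {\em graded big Varchenko--Gelfand ring} $\widehat{\VVV}_\MMM$ of Rhoades \cite{Rhoades}. His main theorem \cite[Thm.~4.14]{Rhoades} gives a presentation and a monomial basis of $\widehat{\VVV}_\MMM$, and decomposes it along a filtration indexed by flats.

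\subsection{Spaces}
Let $\TT \subseteq \CC^*$ be the unit circle, so that $H^*_\TT(\mathrm{pt}) = \kk[u]$ with $u$ in degree two.

\begin{defn}
\label{def:realize}
A $\TT$-space $E$ {\em realizes} $A = \VG_{\MMM,\OOO}$ if the fixed locus $E^\TT$ is a disjoint union of contractible spaces $E_X$ indexed by $X \in \MMM_\OOO$, and the restriction map
\[
H^*_\TT(E) \longrightarrow H^*_\TT(E^\TT) = A[u]
\]
is injective with image $\Rees A$.
\end{defn}

In this situation $u$ is a nonzerodivisor on $H_\TT^*(E)$, so the Gysin sequence gives an isomorphism of rings
\begin{equation}
\label{eq:gysin}
H^*(E) \cong \Rees A/(u) = \gr A
\end{equation}
which halves degrees. Both isomorphisms are equivariant for any group which acts on $E$ and commutes with $\TT$.

In Example~\ref{ex:arrangement}, let $a_i \in V^*$ be the linear part of $\alpha_i$, extended to $V_\CC = V \otimes \CC$, and put
\begin{equation}
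M_3(\AAA,\KKK) := \{(x,w) \in \KKK \times V_\CC \,:\, (\alpha_i(x), a_i(w)) \neq (0,0) \text{ for all } i \}.
\end{equation}
The circle acts by scaling $w$. This space realizes the algebra of functions on topes, by work of Moseley \cite{Moseley} (for $\KKK = V$, over $\mathbb{Q}$) and of Dorpalen-Barry, Proudfoot, and Wang \cite{DPW}. For the braid arrangement it is $\Conf_n(\RR^3)$. Rhoades asked \cite[Problem~5.3]{Rhoades} for an $\symm_n$-equivariant enlargement of $\Conf_n(\RR^3)$ whose cohomology is the big ring. He also proposed a formula for its $\CC^*$-equivariant cohomology and an extension to all pairs $(\AAA,\KKK)$. We establish all of this, and we remove the hypothesis that $\MMM$ comes from an arrangement.
\begin{itemize}
\item For every pair $(\AAA,\KKK)$, the algebra of functions on faces is realized by a smooth manifold $\widehat{M}(\AAA,\KKK)$ which contains $M_3(\AAA,\KKK)$ as a dense open subset (Theorem~\ref{thm:smooth}). The complement is a union of codimension two submanifolds whose classes are the $z_i$. The braid case solves Rhoades's problem (Corollary~\ref{cor:braid}).
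\item For {\em every} conditional oriented matroid $\MMM$ and every $\OOO$, the algebra $\VG_{\MMM,\OOO}$ is realized by an explicit compact semialgebraic subset of $(\RR^3)^\III$ (Theorem~\ref{thm:compact}). In particular $\widehat{\VVV}_\MMM$ is a cohomology ring over $\ZZ$, equivariantly for $\Aut(\MMM)$.
\item The ring $\widehat{\VVV}_\MMM$ has a presentation and a Gr\"obner basis which involve only the circuits of $\MMM$ (Theorem~\ref{thm:presentation}). The presentation in \cite{Rhoades} uses the circuits of every contraction of $\MMM$, together with relations among bases of flats, and a less redundant one is requested there. For the braid arrangement we deduce that the big ring is Koszul (Corollary~\ref{cor:koszul}).
\end{itemize}
As far as we know, the second result is new even for functions on topes. Salvetti complexes and their higher analogues are available without realizability (see \cite{BZ, DDP, CL}), but they do not come with a circle action. Delucchi and Falk \cite{DF} constructed a model of the Salvetti complex with an action of the subgroup of order four in $\TT$.

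\subsection{Gluing}
Both constructions rest on one principle (Theorem~\ref{thm:gluing}). Take a copy of $V_\CC$ for each covector, and identify the copies for $X$ and $Y$ away from the hyperplanes $a_i = 0$ at which $X(i) \neq Y(i)$. The result is not Hausdorff, but its equivariant cohomology is the Rees algebra. The manifold $\widehat{M}(\AAA,\KKK)$ is an affine bundle over this space. When $\MMM$ is not realizable we replace $V_\CC$ by a set built from circuits.

This gluing is adapted from Proudfoot \cite{Proudfoot}, who glued copies of $V$ indexed by chambers and exhibited the complexified complement as an affine bundle over the result. Our embedding of $M_3(\AAA,\KKK)$ is a Legendre transform like those of toric hyperk\"ahler geometry \cite{BD}. The convexity condition defining our substitute for $V_\CC$ is a closed variant of orthogonality for complex matroids \cite{AD}, and we analyze it using the tope-pair poset of \cite{DF}. Circle actions built from chains of chambers also appear in the work of Bessis on Garside categories \cite{Bessis}.

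\subsection{Organization}
{\bf Section~\ref{sec:Discrete}} gathers the combinatorial facts we need. {\bf Section~\ref{sec:Presentation}} gives the circuit presentation and a decomposition of $\gr A$ by flats. {\bf Section~\ref{sec:Gluing}} uses this decomposition to prove the gluing theorem. {\bf Sections~\ref{sec:Compact}} and {\bf \ref{sec:Smooth}} construct the compact and smooth models, and {\bf Section~\ref{sec:Braid}} treats the braid arrangement.

\section{Discrete Geometry}
\label{sec:Discrete}

Our reference for oriented matroids is \cite{BLSWZ}. We order signed subsets by declaring $X \leq Y$ when $Y$ agrees with $X$ on $\Supp(X)$. Since $\MMM$ has no coloops, every covector lies below a tope.

\subsection{Flats and circuits}
Flats are closed under intersection. Call $J \subseteq \III$ {\em central} if it lies in a flat, and then write $\overline{J}$ for the smallest such flat. The restriction $\MMM|_J := \{X|_J : X \in \MMM\}$ is a conditional oriented matroid, and it is an oriented matroid exactly when $J$ is central. If $G$ is a flat, the flats of $\MMM|_G$ are the flats of $\MMM$ contained in $G$. We write $\codim(G)$ for the rank of $\MMM|_G$, and we call the bases of its underlying matroid {\em basic for $G$}. A set is {\em basic} if it is basic for some flat. The {\em contraction} $\MMM^F$ at a flat $F$ consists of the restrictions to $\III - F$ of the covectors vanishing on $F$. It is a conditional oriented matroid without coloops, and its topes correspond to the covectors $X$ with $\Flat(X) = F$.

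A {\em circuit} is a minimal signed subset which lies below no covector. A circuit $X$ is {\em symmetric} if $-X$ is also a circuit. The circuits supported in a central set $J$ are the usual signed circuits of the oriented matroid $\MMM|_J$.

\begin{lemma}
\label{lem:circuits}
Let $X$ be a circuit with support $C$.
\begin{enumerate}
\item If $Y \in \MMM$ satisfies $Y|_C \leq X|_C$, then $Y$ vanishes on $C$.
\item The circuit $X$ is symmetric if and only if $C$ is central, and then $\# C \geq 2$.
\end{enumerate}
Moreover, a set $J$ is basic if and only if it contains the support of no circuit.
\end{lemma}

\begin{proof}
(1) Otherwise $C \cap \Flat(Y)$ is a proper subset of $C$, so some covector $Y'$ agrees with $X$ on it. Then $X \leq Y \circ Y'$, a contradiction.

(2) Circuits of oriented matroids are symmetric. Conversely, let $X$ be symmetric. We have $\# C \geq 2$ because there are no coloops. Reorient so that $X$ is positive on $C$. For $D \subseteq C$ with $\# D \geq 2$ and $i \in D$, we construct a covector $Y_{D,i}$ which is negative at $i$, positive on $D - i$, and zero on $C - D$. For $D = C$, minimality gives a covector which is positive on $C - i$, and by (1) it is negative at $i$. Given $Y_{D,i}$ and $Y_{D,j}$ with $i \neq j$, eliminating $j$ gives a covector $Y$ which vanishes on $(C - D) \cup j$ and is positive on $D - \{i,j\}$. If $\# D \geq 3$, then (1) forces $Y(i) = -$, so we may take $Y_{D-j,i} = Y$. When we reach $\# D = 2$, the covector $Y$ vanishes on $C - i$. Applying (1) to $X$ and $-X$ gives $Y(i) = 0$, so $C$ is central.

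A basic set contains no circuit support. Conversely, if $J$ contains none, then $\MMM|_J \supseteq \{+,-\}^J$. Eliminating between vectors which differ in a single coordinate, and inducting on the number of zeros, gives $\MMM|_J = \{+,-,0\}^J$. Hence $J$ is basic.
\end{proof}

Fix a total order on $\III$. A set is {\em NBC} if it contains no circuit support, and no set $C - \min C$ with $C$ the support of a symmetric circuit. We use the following result of Dorpalen-Barry, Proudfoot, and Wang \cite[Prop.~4.2]{DPW}:
\begin{equation}
\label{eq:nbc}
\text{a conditional oriented matroid has as many NBC sets as topes.}
\end{equation}

\subsection{Poset topology}
We give a finite poset the topology whose open sets are the upper sets. By McCord \cite{McCord}, it is naturally weakly equivalent to its order complex, and the map from a finite regular CW complex to its face poset is a weak equivalence. We use Quillen's fiber lemma \cite{Quillen}: an order-preserving map $f : P \to Q$ is a weak equivalence if all the posets $f^{-1}(Q_{\geq q})$, or all the posets $f^{-1}(Q_{\leq q})$, have contractible order complexes. The nonzero covectors of a rank $r$ oriented matroid have order complex $S^{r-1}$ \cite[Thm.~4.3.3]{BLSWZ}. The next fact is known \cite{BCK}; we include a short proof.

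\begin{lemma}
\label{lem:contractible}
If we prescribe the values of covectors on a subset of $\III$, the resulting subposet of $\MMM$ is empty or contractible.
\end{lemma}

\begin{proof}
Such a subposet is a conditional oriented matroid on the remaining elements. We therefore show, by induction on $\# \III$ and allowing coloops, that any nonempty $\MMM$ is contractible. Fix $i \in \III$ and let $\MMM_s = \{X : X(i) = s\}$. Each $\MMM_s$ is empty or contractible by induction. If two of them are nonempty, the axioms show that all three are. For $X \in \MMM_0$, the poset $\{Y \in \MMM_\pm : Y \geq X\}$ is then nonempty by composition, and so contractible by induction. By the fiber lemma both posets $\MMM_0 \cup \MMM_\pm$ are contractible. Their order complexes cover that of $\MMM$ and meet in that of $\MMM_0$.
\end{proof}

\section{The circuit presentation}
\label{sec:Presentation}

We regard elements of $\widehat{S} := \kk[y_i^+,y_i^-,z_i : i \in \III]$ as functions on $\MMM$. The {\em support} of a monomial is the set of indices of its variables.

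\subsection{Relations}
Given a symmetric circuit $X$ and a subset $J \subseteq \Supp(X)$, put $\tilde{y}_i := y_i^{X(i)} + z_i$ for $i \in J$ and $\tilde{y}_i := y_i^{X(i)}$ for $i \in \Supp(X) - J$. Let $e_d$ denote the elementary symmetric polynomial of degree $d$.

\begin{defn}
\label{def:ideal}
Let $I_\MMM \subseteq \widehat{S}$ be the ideal generated by the following elements.
\begin{enumerate}
\item For each $i$, the sum $y_i^+ + y_i^- + z_i$ and the quadratic monomials in $y_i^+,y_i^-,z_i$.
\item For each nonsymmetric circuit $X$ with support $C$ and each $J \subseteq C$, the monomial $\prod_{i \in J} z_i \prod_{i \in C - J} y_i^{X(i)}$.
\item For each symmetric circuit $X$ with support $C$ and each $\varnothing \subsetneq J \subsetneq C$, the polynomial $e_{\# C - 1}(\tilde{y}_i : i \in C)$.
\end{enumerate}
\end{defn}

The relations (3) are taken from \cite{Rhoades}, where a single $J$ is used for each symmetric circuit of each contraction. The point here is that using every $J$ makes contractions unnecessary.

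\begin{lemma}
\label{lem:lift}
Each generator of $I_\MMM$ is the top-degree component of a polynomial which vanishes on $\MMM$ and involves no other indices.
\end{lemma}

\begin{proof}
This is clear for (1). The monomials (2) vanish on $\MMM$ by Lemma~\ref{lem:circuits}. For (3), let $Y \in \MMM$. If every $\tilde{y}_i$ is $1$ at $Y$, then $Y|_C \leq X|_C$ and $Y$ is nonzero on $C - J$. If every $\tilde{y}_i$ is $0$ at $Y$, then $Y|_C \leq -X|_C$ and $Y$ is nonzero on $J$. Both contradict Lemma~\ref{lem:circuits}(1). Hence $\prod_i \tilde{y}_i - \prod_i (\tilde{y}_i - 1)$ vanishes on $\MMM$, and its top component is the generator (3).
\end{proof}

\subsection{Standard monomials}
For disjoint sets $B,N \subseteq \III$ put $z_B y_N := \prod_{i \in B} z_i \prod_{i \in N} y_i^+$. We call this monomial {\em standard} if the following conditions hold.
\begin{enumerate}
\item[(S1)] The set $B \cup N$ contains the support of no nonsymmetric circuit.
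\item[(S2)] There is no symmetric circuit with support $c_1 < \cdots < c_s$ and index $j < s$ such that $c_1,\dots,c_{j-1} \in B$ and $c_{j+1},\dots,c_s \in B \cup N$.
\end{enumerate}
Taking $j = 1$ in (S2) and using Lemma~\ref{lem:circuits}, we see that standard monomials have basic support.

\begin{lemma}
\label{lem:straighten}
Modulo $I_\MMM$, every monomial is a linear combination of standard monomials of the same degree. Furthermore:
\begin{enumerate}
\item If the support of the monomial lies in an initial segment of $\III$, then only standard monomials and generators of $I_\MMM$ supported in that segment are needed.
\item If $B \cup N$ is basic for $G$, then $z_B y_N$ is congruent to a combination of standard monomials whose supports are basic for $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Eliminate each $y_i^-$ using the linear relation. The quadratic relations then leave only the monomials $z_B y_N$. For either sign, each of the pairs $(y_i^\pm, z_i)$ and $(y_i^\pm, y_i^\pm + z_i)$ is now a basis of $\ZZ y_i^+ \oplus \ZZ z_i$. In particular the generators (2) kill every monomial which violates (S1).

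Let $C = \{c_1 < \cdots < c_s\}$ support a symmetric circuit and let $j < s$. Take differences of generators (3) whose sets $J$ differ only at $c_1$, then differences of these with respect to $c_2$, and so on. We obtain
\begin{equation}
\label{eq:difference}
z_{c_1} \cdots z_{c_{j-1}} \cdot e_{s-j}(\tilde{y}_{c_j},\dots,\tilde{y}_{c_s}) \in I_\MMM
\end{equation}
whenever $J$ contains some but not all of $c_j,\dots,c_s$. Choose $J \cap \{c_{j+1},\dots,c_s\}$ freely, and put $c_j$ in $J$ exactly when $c_s \notin J$. Integer combinations of the resulting elements \eqref{eq:difference} express each monomial
\[
z_{c_1} \cdots z_{c_{j-1}} \cdot v_{c_{j+1}} \cdots v_{c_s}, \qquad v_c \in \{y_c^+, z_c\},
\]
as a combination of multilinear monomials with supports $C - c_k$, where $j < k \leq s$.

Suppose $z_B y_N$ violates (S2) through $C$ and $j$, and apply this rewriting. If $c_j \in B \cup N$, each new term has two variables with index $c_j$ and so vanishes. Otherwise the support of each new term is obtained by replacing some $c_k$ with the smaller element $c_j$. The process therefore terminates.

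If $B \cup N$ lies in an initial segment, then so does $C$, because $c_s \in B \cup N$. This proves (1). If $B \cup N$ is basic for $G$, then $c_j \in G$ by Lemma~\ref{lem:circuits}(1), and the replacement is a basis exchange in $\MMM|_G$ along the fundamental circuit $C$. This proves (2).
\end{proof}

\begin{lemma}
\label{lem:count}
For each flat $F$, the number of standard monomials $z_B y_N$ with $\overline{B} = F$ is at most the number of covectors $X$ with $\Flat(X) = F$.
\end{lemma}

\begin{proof}
Let $z_B y_N$ be such a monomial. By (S2), each $e \in F - B$ is the largest element of its fundamental circuit with respect to $B$. So $B$ contains every element of $F$ which is not spanned by smaller elements of $F$. These elements form a basis of $\MMM|_F$, so $B$ is determined by $F$.

By \eqref{eq:nbc}, it remains to show that $N$ is an NBC set of $\MMM^F$. As $B \cup N$ is basic, $N$ is disjoint from $F$ and every sign pattern on $N$ occurs in $\MMM^F$. So $N$ contains no circuit support of $\MMM^F$. Suppose $D$ supports a symmetric circuit of $\MMM^F$ and $D - e \subseteq N$, where $e = \min D$. By Lemma~\ref{lem:circuits}(2) for $\MMM^F$, we have $\# D \geq 2$ and $F \cup D$ is central. Thus $D$ is a circuit of the contraction by $F$ of the matroid underlying $\MMM|_{F \cup D}$, and that matroid has a circuit $C$ with $D \subseteq C \subseteq B \cup D$. The elements of $C$ smaller than $e$ lie in $B$, those larger than $e$ lie in $B \cup N$, and $e \neq \max C$. This contradicts (S2).
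\end{proof}

\begin{theorem}
\label{thm:presentation}
Let $\MMM$ be a conditional oriented matroid and let $A = \VG_{\MMM,\OOO}$.
\begin{enumerate}
\item The standard monomials $z_B y_N$ with $\overline{B} \in \OOO$ and degree at most $d$ form a basis of $A_{\leq d}$.
\item We have $\widehat{\VVV}_\MMM = \widehat{S}/I_\MMM$. The kernel of the surjection $\widehat{\VVV}_\MMM \to \gr A$ is generated by the products $z_B$ with $B$ basic and $\overline{B} \notin \OOO$.
\item Let $\kk$ be a field and eliminate the variables $y_i^-$. For a suitable term order, the initial ideal of $I_\MMM$ is generated by the monomials $(y_i^+)^2$, $y_i^+ z_i$, $z_i^2$ and the nonstandard monomials $z_B y_N$.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemmas~\ref{lem:lift} and \ref{lem:straighten} and induction on $d$ show that standard monomials of degree at most $d$ span $A_{\leq d}$. Those with $\overline{B} \notin \OOO$ vanish on $\MMM_\OOO$. By Lemma~\ref{lem:count}, at most $\# \MMM_\OOO$ remain in all degrees together. They span the free module $A$ of rank $\# \MMM_\OOO$, so they form a basis. This proves (1).

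Lemma~\ref{lem:lift} gives a surjection $\widehat{S}/I_\MMM \to \widehat{\VVV}_\MMM$. It sends the spanning set of standard monomials to a basis, so it is an isomorphism. The statement on kernels follows from (1).

For (3), compare monomials first by degree, then by multidegree in $\ZZ^\III$, lexicographically from the largest index, and finally by any term order. The rewriting in Lemma~\ref{lem:straighten} replaces a nonstandard monomial by smaller ones, and the standard monomials are independent modulo $I_\MMM$.
\end{proof}

The basis in (1) for $\OOO = \LLL(\MMM)$ is that of \cite{Rhoades}, with the lexicographically first basic set chosen for each flat. The kernels in (2) are the sums of terms of Rhoades's filtration by flats.

\subsection{A decomposition by flats}
The gluing theorem needs a different decomposition, analogous to the Brieskorn decomposition of the Orlik--Solomon algebra. For $J \subseteq \III$, let $A(J) \subseteq A$ be the subalgebra of functions which depend only on $X|_J$, and put $A_{\leq d}(J) := A(J) \cap A_{\leq d}$. For a flat $G$, let $P_G(J) \subseteq \gr A$ be the span of the monomials $z_B y_N$ for which $B \cup N$ is contained in $J$ and basic for $G$. Write $P_G := P_G(\III)$.

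\begin{corollary}
\label{cor:brieskorn}
Each $P_G$ is free of finite rank. For all $J$ and $d$ we have, inside $\gr A$,
\[
A_{\leq d}(J)/A_{\leq d-1}(J) = \bigoplus_{\codim(G) = d} P_G(J).
\]
The module $P_G(J)$ depends only on $J \cap G$, and it is zero if $J \cap G$ is a flat other than $G$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:straighten}(2), $P_G$ is spanned by the elements of the standard basis whose support is basic for $G$. So $P_G$ is free and the sum is direct. The definitions do not involve the order on $\III$, so we may assume that $J$ is an initial segment. The algebra $A(J)$ is spanned by monomials supported in $J$. By Lemmas~\ref{lem:lift} and \ref{lem:straighten}(1), it is spanned by the elements of the standard basis supported in $J$. Hence the left side is contained in the right side. The reverse containment and the last sentence are immediate.
\end{proof}

\section{The gluing theorem}
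\label{sec:Gluing}

\subsection{Complexifications}
Let $W$ be a $\TT$-space with an equivariant map $\omega : W \to \CC^\III$, where $\TT$ acts on $\CC^\III$ by scalars. For $w \in W$ and $J \subseteq \III$ put
\[
Z(w) := \{i : \omega_i(w) = 0\}, \qquad W^J := \{w \in W : Z(w) \cap J = \varnothing\}.
\]
The sets $W^J$ are open and invariant, and $W^J \cap W^{J'} = W^{J \cup J'}$.

\begin{defn}
\label{def:complexification}
We call $(W,\omega)$ a {\em complexification} of $\MMM$ if $W$ is contractible, has a fixed point $o$, and satisfies the following condition. For each flat $G$ and each $D \subseteq G$, the integral homology of the pair
\begin{equation}
\label{eq:pair}
\Big( W^{G-D}, \ \bigcup_{i \in D} W^{(G-D) \cup i} \Big)
= \big( \{w : Z(w) \cap G \subseteq D\}, \ \{w : Z(w) \cap G \subsetneq D\} \big)
\end{equation}
vanishes if $D$ is not a flat, and is a single copy of $\ZZ$ in degree $2\codim(G)$ if $D = G$.
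\end{defn}

\begin{example}
\label{ex:linear}
In Example~\ref{ex:arrangement}, take $W = V_\CC$ and $\omega_i = a_i$. The hyperplanes in a flat $G$ share a point of $\KKK$, so $\MMM|_G$ is the oriented matroid of the linear forms $a_i$, $i \in G$. Thus $Z(w) \cap G$ is always a flat, and the two spaces in \eqref{eq:pair} coincide if $D$ is not a flat. For $D = G$, the second space is the complement in $V_\CC$ of a complex subspace of codimension $\codim(G)$. So $V_\CC$ is a complexification.
\end{example}

Given a complexification, define the $\TT$-space
\begin{equation}
\XXX := (\MMM_\OOO \times W)/\!\sim, \qquad (X,w) \sim (Y,w) \iff X \text{ and } Y \text{ agree on } Z(w).
\end{equation}
Each map $w \mapsto [X,w]$ is an open embedding of $W$, and we call its image the {\em chart} of $X$. The intersection of a nonempty collection of charts is a copy of $W^J$, where $J$ is the set of indices at which their covectors do not all agree. Since $Z(o) = \III$, the points $[X,o]$ are distinct.

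\subsection{Equivariant cohomology}

\begin{theorem}
\label{thm:gluing}
Let $W$ be a complexification of $\MMM$ and let $f : E \to \XXX$ be a map of $\TT$-spaces. Assume that
\begin{enumerate}
\item the map $f^{-1}(U) \to U$ is a homotopy equivalence for every intersection $U$ of charts, and
\item the fixed locus $E^\TT$ is a disjoint union of contractible spaces $E_X$, $X \in \MMM_\OOO$, with $f(E_X) = \{[X,o]\}$.
\end{enumerate}
Then $E$ realizes $A = \VG_{\MMM,\OOO}$.
\end{theorem}

\begin{proof}
By (1) and Mayer--Vietoris, $f$ is a homology isomorphism. By the Serre spectral sequence it induces an isomorphism on equivariant cohomology. In view of (2), we must show that the restriction $\rho : H^*_\TT(\XXX) \to A[u]$ to the points $[X,o]$ is injective with image $\Rees A$.

Write $(-)_\TT$ for the Borel construction. The function $Z$ descends to $W_\TT$. For a singular simplex $\sigma$ of $W_\TT$, let $Z(\sigma)$ be the union of the sets $Z(w)$ over the image of $\sigma$. By a {\em system} $\Phi$ we mean a functor $J \mapsto \Phi(J)$ from subsets of $\III$, ordered by inclusion, to $\kk$-modules. Define
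\[
K^p(\Phi) := \prod_{\dim \sigma = p} \Phi(Z(\sigma)).
\]
If $\tau$ is a face of $\sigma$ then $Z(\tau) \subseteq Z(\sigma)$, so the usual coboundary formula makes $K(\Phi)$ a cochain complex. The functor $K$ is exact. Restriction to the simplices in $\{o\}_\TT = B\TT$ gives a natural map
\[
\rho_\Phi : H^*K(\Phi) \longrightarrow \Phi(\III)[u].
\]

A simplex of $\XXX_\TT$ which lies in the Borel construction of some chart is the same as a simplex $\sigma$ of $W_\TT$ together with an element of $\{X|_{Z(\sigma)} : X \in \MMM_\OOO\}$. The functions on this last set form $A(Z(\sigma))$. The theorem of small simplices therefore gives
\begin{equation}
H^*_\TT(\XXX) = H^*K(A(-)), \qquad \rho = \rho_{A(-)}.
\end{equation}
We first treat the systems $P_G(-)$ of Corollary~\ref{cor:brieskorn}.

\smallskip
{\bf Claim:} {\em Let $G$ be a flat and $r = \codim(G)$. For $\Phi = P_G(-)$, the map $\rho_\Phi$ is injective with image $u^r P_G[u]$.}
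\smallskip

For $D \subseteq G$ and a module $L$, let $L_D$ be the system with value $L$ when $J \cap G = D$ and value $0$ otherwise, with identity maps between the nonzero values. The simplices with $Z(\sigma) \cap G = D$ are those which lie in $W_\TT^{G-D}$ but in none of the open sets $W_\TT^{(G-D) \cup i}$, $i \in D$. By small simplices again, $H^*K(L_D)$ is the equivariant cohomology of the pair \eqref{eq:pair} with coefficients in $L$. If $D$ is not a flat, this vanishes by universal coefficients and the Serre spectral sequence.

Filter $P_G(-)$ according to the size of $J \cap G$. The smallest term is the subsystem $(P_G)_G$, and the other subquotients are sums of systems $(P_G(D))_D$ with $D \subsetneq G$. If such a $D$ is a flat, then $P_G(D) = 0$. If it is not, we have just seen that $K((P_G(D))_D)$ is acyclic. As $P_G$ is free of finite rank, we conclude that
\[
H^*K(P_G(-)) = H^*_\TT(W,W') \otimes_\kk P_G, \qquad W' := \bigcup_{i \in G} W^{\{i\}}.
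\]
Under this identification, $\rho_\Phi$ is induced by the map $H^*_\TT(W,W') \to H^*_\TT(W) = \kk[u]$.

By Definition~\ref{def:complexification} and the Serre spectral sequence, $H^*_\TT(W,W')$ is a free $\kk[u]$-module on one generator of degree $2r$. Its image in $\kk[u]$ is $cu^r$ for some $c \in \kk$. Now $\omega$ maps $W'$ equivariantly to $\CC^G - \{0\}$, so $u^{\# G}$ restricts to zero on $W'$. By the exact sequence of the pair, $u^{\# G}$ is a multiple of $cu^r$. Hence $c$ is a unit, and the claim follows.

Now consider the short exact sequences of systems
\[
0 \longrightarrow A_{\leq d-1}(-) \longrightarrow A_{\leq d}(-) \longrightarrow \bigoplus_{\codim(G) = d} P_G(-) \longrightarrow 0
\]
given by Corollary~\ref{cor:brieskorn}. By the claim and induction on $d$, all three terms have vanishing odd cohomology after applying $K$. So the long exact sequences break into short exact sequences in each degree $2e$. For $d \leq e$, the claim says that $\rho$ is an isomorphism in degree $2e$ on the right-hand term. By induction and the five lemma it maps $H^{2e}K(A_{\leq d}(-))$ isomorphically onto $A_{\leq d} \cdot u^e$. For $d > e$ the right-hand term contributes nothing in degree $2e$. Thus $H_\TT^*(\XXX)$ is concentrated in even degrees, and $\rho$ maps $H^{2e}_\TT(\XXX)$ isomorphically onto $A_{\leq e} \cdot u^e$.
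\end{proof}

\section{The compact model}
\label{sec:Compact}

In this section $\MMM$ is an arbitrary conditional oriented matroid. We write $\ii = \sqrt{-1}$.

\subsection{A complexification from circuits}

\begin{defn}
Let $W(\MMM)$ be the set of $w \in \CC^\III$ such that $|w_i| \leq 1$ for all $i$ and
\[
0 \in \conv\{X(i) w_i : i \in \Supp(X)\} \quad \text{for every symmetric circuit $X$.}
\]
\end{defn}

This set is compact and semialgebraic. It is stable under $\TT$ and under the group $\Aut(\MMM)$ of signed permutations preserving $\MMM$. The convexity conditions persist when individual coordinates are multiplied by nonnegative real numbers.

\begin{proposition}
\label{prop:complexification}
The space $W = W(\MMM)$, with its inclusion into $\CC^\III$ and $o = 0$, is a complexification of $\MMM$.
\end{proposition}

\begin{proof}
The set $W$ is star-shaped about $0$. Fix a flat $G$ and let $\NNN = \MMM|_G$. For $J \subseteq G$ we compare $W^J$ with two finite posets. The first is the upper set
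\[
U^J := \{(X,Y) \in \NNN \times \NNN \,:\, (X(i),Y(i)) \neq (0,0) \text{ for all } i \in J\}.
\]
The second is the set $Q^J$ of pairs of topes of $\NNN|_J$, ordered as in \cite{DF}. Explicitly, $Q^J$ is ordered coordinatewise, where $(+,+)$ and $(-,-)$ both lie below $(+,-)$ and $(-,+)$. Define maps
\begin{align*}
\kappa &: W^J \to Q^J, & x + \ii y &\mapsto \big(\sgn y \circ \sgn x, \ (-\sgn y) \circ \sgn x\big)\big|_J, \\
\mu &: U^J \to Q^J, & (X,Y) &\mapsto \big(Y \circ X, \ (-Y) \circ X\big)\big|_J.
\end{align*}
We will check that these are well-defined weak equivalences.

{\em The map $\kappa$.} Let $\Sigma_J$ be the set of $w \in \TT^J$ whose extension by zero lies in $W$. Rescaling coordinates gives a deformation retraction of $W^J$ onto $\Sigma_J$ which does not change $\kappa$. Every circuit supported in $J$ is symmetric. The origin lies outside the convex hull of finitely many points exactly when they lie in an open half-plane bounded by a line through the origin. Also, a vector in $\{+,-\}^J$ is a tope of $\NNN|_J$ exactly when no circuit lies below it. Hence
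\begin{equation}
\label{eq:sigma}
\Sigma_J = \{w \in \TT^J \,:\, \sgn \Imag(\lambda w) \text{ is a tope of } \NNN|_J \text{ for all but finitely many } \lambda \in \TT\}.
\end{equation}
Taking $\lambda = e^{\ii\epsilon}$ and $\lambda = -e^{-\ii\epsilon}$ for small $\epsilon > 0$ shows that $\kappa$ takes values in $Q^J$. It is continuous, because in each coordinate it sends the two open half-planes to the maximal elements and the two real rays to the minimal elements.

The conditions $w_i = \pm 1$ and $w_i = \pm w_j$ cut $\TT^J$ into a regular CW complex whose cells are simplices. Both $\kappa$ and membership in $\Sigma_J$ depend only on the open cell, and $\Sigma_J$ is closed. So $\Sigma_J$ is a subcomplex, and $\kappa$ factors through an order-preserving map on its face poset. By \eqref{eq:sigma}, the subcomplex $\kappa^{-1}(Q^J_{\leq (T,T')})$ of $\Sigma_J$ consists of the points with coordinates $w_i = T(i)e^{\pi \ii t_i}$, where
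\begin{itemize}
\item $t \in [0,1]^J$ vanishes off $\Sep(T,T')$, and
\item for every $c > 0$, reversing the signs of $T$ on $\{i : t_i > c\}$ gives a tope of $\NNN|_J$.
\end{itemize}
This set of vectors $t$ contains $0$ and is stable under scaling by $[0,1]$, so it is contractible. By the fiber lemma, $\kappa$ is a weak equivalence.

{\em The map $\mu$.} This map is order-preserving, as one checks in each coordinate. Fix $(T,T') \in Q^J$ and put $J_1 = \Sep(T,T')$ and $J_0 = J - J_1$. The fiber $R = \mu^{-1}(Q^J_{\geq (T,T')})$ consists of the pairs $(X,Y) \in \NNN \times \NNN$ such that
\[
Y = T \text{ on } J_1 \qquad \text{and} \qquad X = T \text{ on } J_0 \cap \Flat(Y).
\]
Project $R$ to the poset $R_1 = \{Y \in \NNN : Y = T \text{ on } J_1\}$. For $Y_0 \in R_1$, the map $(X,Y) \mapsto (X,Y_0)$ is an increasing retraction of $\{(X,Y) \in R : Y \leq Y_0\}$ onto a copy of
\[
\{X \in \NNN : X = T \text{ on } J_0 \cap \Flat(Y_0)\}.
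\]
This poset and $R_1$ are nonempty, since $T$ extends to a covector of $\NNN$. Both are contractible by Lemma~\ref{lem:contractible}. The fiber lemma shows first that $R$ is contractible, and then that $\mu$ is a weak equivalence.

{\em Comparison.} For $J \subseteq J'$, the maps $\kappa$ and $\mu$ commute with the inclusions $W^{J'} \subseteq W^J$ and $U^{J'} \subseteq U^J$ and the restriction $Q^{J'} \to Q^J$. By Mayer--Vietoris, the homology of the pair \eqref{eq:pair} is that of the total complex of the cube of singular chain complexes $C_*(W^J)$, $G - D \subseteq J \subseteq G$. The same holds with $U$ in place of $W$. The natural quasi-isomorphisms $C_*(W^J) \to C_*(Q^J) \leftarrow C_*(U^J)$ therefore identify the homology of \eqref{eq:pair} with that of the pair of subposets of $\NNN \times \NNN$ defined by
\[
\Flat(X) \cap \Flat(Y) \subseteq D \qquad \text{and} \qquad \Flat(X) \cap \Flat(Y) \subsetneq D.
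\]
If $D$ is not a flat, these subposets are equal. If $D = G$, they are $\NNN \times \NNN$ and $\NNN \times \NNN - \{(0,0)\}$. The first has a least element. The order complex of the second is the join of two copies of that of $\NNN - \{0\}$ \cite{Quillen}, which is a sphere of dimension $2\codim(G) - 1$. (When $G = \varnothing$ it is empty.) This verifies Definition~\ref{def:complexification}.
\end{proof}

\subsection{The space}

\begin{defn}
\label{def:compact}
Let $\EEE_\OOO(\MMM) \subseteq (\RR \times \CC)^\III$ be the set of points
\[
\Big( X(i)\sqrt{1 - |w_i|^2}, \ w_i \Big)_{i \in \III}, \qquad X \in \MMM_\OOO, \quad w \in W(\MMM).
\]
\end{defn}

Each coordinate lies in the union $\Theta$ of the unit sphere and its equatorial disk. We view $\Theta$ as three disks $\Theta_+,\Theta_-,\Theta_0$ with a common boundary circle. The circle acts on $\EEE_\OOO(\MMM)$ by rotation. Signed permutations act on $(\RR \times \CC)^\III$ by permuting and negating factors, and the stabilizer of $\OOO$ in $\Aut(\MMM)$ preserves $\EEE_\OOO(\MMM)$.

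\begin{theorem}
\label{thm:compact}
For every conditional oriented matroid $\MMM$ and every nonempty order ideal $\OOO$, the compact semialgebraic set $\EEE_\OOO(\MMM)$ realizes $\VG_{\MMM,\OOO}$. In particular, there are $\Aut(\MMM)$-equivariant isomorphisms of graded $\kk$-algebras, halving degrees,
\[
H^*(\EEE_{\LLL(\MMM)}(\MMM)) \cong \widehat{\VVV}_\MMM \qquad \text{and} \qquad H^*(\EEE_{\{\varnothing\}}(\MMM)) \cong \VVV_\MMM.
\]
\end{theorem}

\begin{proof}
We apply Theorem~\ref{thm:gluing} with $W = W(\MMM)$. Let $f$ send the point in Definition~\ref{def:compact} to $[X,w]$. This is well defined, since the point determines $w$ and $X|_{Z(w)}$. The fixed points are the points $(X,0)$, so hypothesis (2) holds.

The preimage $O_X$ of the chart of $X$ consists of the points whose $i$th coordinate, for every $i$, is not the center of either disk $\Theta_s$ with $s \neq X(i)$. Thus $O_X$ is open, and $f|_{O_X}$ is the projection to $w$. In particular $f$ is continuous.

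In each coordinate, push the two punctured disks $\Theta_s$ with $s \neq X(i)$ radially out to the boundary circle, and leave $\Theta_{X(i)}$ fixed. This only multiplies coordinates of $w$ by positive numbers. It therefore stays in $O_X$ and preserves $Z(w)$. It is a deformation retraction of $O_X$ onto the set of points of Definition~\ref{def:compact} with covector $X$, which $f$ maps homeomorphically onto $W$. Since $Z(w)$ is preserved, the retraction restricts to the part of $O_X$ over each $W^J$. This is hypothesis (1). The last statement follows from \eqref{eq:gysin}.
\end{proof}

For $\OOO \subseteq \OOO'$, the inclusion $\EEE_\OOO(\MMM) \subseteq \EEE_{\OOO'}(\MMM)$ induces restriction of functions on the fixed loci. By Theorem~\ref{thm:presentation}(2), Rhoades's filtration of $\widehat{\VVV}_\MMM$ by flats is thus given by kernels of restriction maps in cohomology.

\section{The smooth model}
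\label{sec:Smooth}

Let $\MMM$ come from a pair $(\AAA,\KKK)$ as in Example~\ref{ex:arrangement}, and use the complexification $V_\CC$ of Example~\ref{ex:linear}. Let $\Gamma$ be a finite group which acts on $V$ by affine maps preserving $\KKK$, and on $\III$ by signed permutations, so that the forms $\alpha_i$ are permuted accordingly. It acts on $V^*$ and $V_\CC$ through its linear part.

\subsection{The manifold}

\begin{defn}
\label{def:smooth}
Let $\widehat{M}(\AAA,\KKK)$ be the quotient of $\MMM \times V^* \times V_\CC$ in which $(X,\xi,w)$ is identified with $(Y,\eta,w)$ when $X$ and $Y$ agree on $Z(w)$ and
\begin{equation}
\label{eq:transition}
\eta - \xi = \sum_{i \notin Z(w)} (Y(i) - X(i)) \log|a_i(w)| \cdot a_i.
\end{equation}
Let $\widehat{M}_\OOO$ be the open subset covered by the charts $\{X\} \times V^* \times V_\CC$ with $X \in \MMM_\OOO$.
\end{defn}

This is an equivalence relation, and the transition maps are smooth. The group $\Gamma$ acts on all three factors. The formula
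\begin{equation}
\lambda \cdot [X,\xi,w] := \Big[ X, \ \xi + \log|\lambda| \sum_{i \in \III} X(i) a_i, \ \lambda w \Big]
\end{equation}
is compatible with \eqref{eq:transition} and defines an action of $\CC^*$ which commutes with $\Gamma$. For $i \in \III$ and a sign $s$, put
\[
\Delta_i^s := \{[X,\xi,w] \,:\, a_i(w) = 0, \ X(i) = s\}.
\]
In each chart this set is empty or is cut out by $a_i(w) = 0$. So it is a closed invariant submanifold of codimension two, cooriented by $a_i$.

\begin{lemma}
\label{lem:hausdorff}
The space $\widehat{M}(\AAA,\KKK)$ is Hausdorff.
\end{lemma}

\begin{proof}
We show that the graph of each transition map is closed. Let $J$ be the set on which covectors $X$ and $Y$ differ, and choose points $x_X,x_Y \in \KKK$ with these sign vectors. Put $v = x_Y - x_X$. Then $(Y(i) - X(i))\,a_i(v) > 0$ for all $i \in J$. Suppose $w$ tends to a point at which some $a_i$ with $i \in J$ vanishes. Evaluate the right side of \eqref{eq:transition} on $v$. Every term is bounded above and at least one tends to $-\infty$. So $\xi$ and $\eta$ cannot both converge.
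\end{proof}

\subsection{The open embedding}
Fix a smooth $\Gamma$-invariant function $h : \KKK \to \RR$ with positive definite Hessian, such that $h - \xi$ has compact sublevel sets for every $\xi \in V^*$. If $\KKK = V$, take half the squared distance to a fixed point of $\Gamma$ in an invariant Euclidean metric. In general, add a smooth convex exhaustion function of $\KKK$ to a positive definite quadratic form and average over $\Gamma$.

Put $r_i(x,w) := \sqrt{\alpha_i(x)^2 + |a_i(w)|^2}$. For a tope $X$, let $O_X \subseteq \KKK \times V_\CC$ be the open set on which $X(i)\alpha_i(x) + r_i > 0$ for all $i$. Equivalently, $X(i)\alpha_i(x) > 0$ for all $i \in Z(w)$. Since every covector lies below a tope, these sets cover $M_3(\AAA,\KKK)$. Define $\xi_X : O_X \to V^*$ by
\begin{equation}
\label{eq:legendre}
\xi_X(x,w) := dh_x + \sum_{i \in \III} X(i) \log\big( X(i)\alpha_i(x) + r_i \big) \cdot a_i.
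\end{equation}

\begin{lemma}
\label{lem:legendre}
The map $(x,w) \mapsto (\xi_X(x,w),w)$ is a diffeomorphism $O_X \to V^* \times V_\CC$.
\end{lemma}

\begin{proof}
Fix $w$ and write $b_i = X(i)\alpha_i(x)$. The set $\KKK_w = \{x \in \KKK : b_i > 0 \text{ for } i \in Z(w)\}$ is nonempty, open, and convex. On it, $\xi_X(-,w)$ is the differential of
\[
\Psi := h + \sum_{i \in \III} \big( b_i \log(b_i + r_i) - r_i \big).
\]
The Hessian of $\Psi$ is that of $h$ plus $\sum_i a_i \otimes a_i / r_i$, so it is positive definite. Hence $\xi_X(-,w)$ is injective, and the map in the lemma is a local diffeomorphism.

For surjectivity, let $\xi \in V^*$. The summands of $\Psi$ extend to continuous convex functions on $\KKK_w' = \{x \in \KKK : b_i \geq 0 \text{ for } i \in Z(w)\}$, and they are bounded below by affine functions. By the choice of $h$, the function $\Psi - \xi$ attains a minimum on $\KKK'_w$. For $i \in Z(w)$ the $i$th summand is $b_i \log(2b_i) - b_i$, which has slope $-\infty$ at $b_i = 0$. So $\Psi - \xi$ decreases as we move from a point of $\KKK'_w - \KKK_w$ toward a point of $\KKK_w$. The minimum therefore lies in $\KKK_w$, and there $d\Psi = \xi$.
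\end{proof}

\begin{theorem}
\label{thm:smooth}
The space $\widehat{M}(\AAA,\KKK)$ is a smooth manifold of dimension $3\dim V$ with an action of $\CC^* \times \Gamma$, and it has the following properties.
\begin{enumerate}
\item There is a $\TT \times \Gamma$-equivariant diffeomorphism from $M_3(\AAA,\KKK)$ onto the dense open subset $\widehat{M}(\AAA,\KKK) - \bigcup_i \Delta_i^0$.
\item Each $\widehat{M}_\OOO$ realizes $\VG_{\MMM,\OOO}$. In particular,
\[
H^*(\widehat{M}(\AAA,\KKK)) \cong \widehat{\VVV}_\MMM \qquad \text{and} \qquad H^*_{\CC^*}(\widehat{M}(\AAA,\KKK)) \cong \Rees \VG_{\MMM,\LLL(\MMM)}
\]
as graded $\kk$-algebras with $\Gamma$-action, halving degrees. The first isomorphism sends the classes of $\Delta_i^+, \Delta_i^-, \Delta_i^0$ to $y_i^+, y_i^-, z_i$.
\end{enumerate}
\end{theorem}

\begin{proof}
The space is a manifold by Lemma~\ref{lem:hausdorff}.

(1) Let $X$ and $Y$ be topes. On $O_X \cap O_Y$ they agree on $Z(w)$, and the identity
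\[
(r_i + \alpha_i(x))(r_i - \alpha_i(x)) = |a_i(w)|^2
\]
shows that $\xi_Y - \xi_X$ equals the right side of \eqref{eq:transition}. So the maps $(x,w) \mapsto [X,\xi_X(x,w),w]$ glue to an equivariant map on $M_3(\AAA,\KKK)$. If points $(x,w) \in O_X$ and $(x',w) \in O_Y$ have the same image, then $X$ and $Y$ agree on $Z(w)$. Both points then lie in $O_X$, and they are equal by Lemma~\ref{lem:legendre}. That lemma now shows that our map is a diffeomorphism onto the union of the charts of topes. A point $[X,\xi,w]$ lies in this union exactly when $X$ has no zero on $Z(w)$, that is, when it lies on no $\Delta_i^0$. The union is dense because the $\Delta_i^0$ have positive codimension.

(2) Apply Theorem~\ref{thm:gluing} to the map $[X,\xi,w] \mapsto [X,w]$. Over an intersection of charts it is a projection $V^* \times W^J \to W^J$, where $W = V_\CC$. The $\TT$-fixed locus is the disjoint union of the spaces $\{X\} \times V^* \times \{0\}$. So $\widehat{M}_\OOO$ realizes $\VG_{\MMM,\OOO}$. Equivariant cohomology is the same for $\CC^*$ and $\TT$. Finally, the normal bundle of $\Delta_i^s$ is trivial of weight one. Its equivariant class therefore restricts to $u$ on the fixed component of $X$ if $X(i) = s$, and to $0$ otherwise.
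\end{proof}

The manifold does not depend on $h$; only the embedding does. Taking $\OOO = \{\varnothing\}$ recovers the theorems of \cite{Moseley, DPW} on $M_3(\AAA,\KKK)$.

\begin{remark}
There is also a complex algebraic model. Let $E$ be the set of $(w,p,q) \in V_\CC \times \CC^\III \times \CC^\III$ such that $a_i(w) q_i = p_i^3 - p_i$ for all $i$ and $p$ agrees with some covector on $Z(w)$. The locus where $p$ agrees with a given $X$ on $Z(w)$ is Zariski open in the variety defined by these equations. It is isomorphic to $V_\CC \times \CC^\III$ through the coordinates $w$ and
\[
t_i = \frac{p_i - X(i)}{a_i(w)} = \frac{q_i}{\prod_{c \in \{1,-1,0\} - \{X(i)\}} (p_i - c)}.
\]
So $E$ is a smooth quasi-affine variety. The action $\lambda \cdot (w,p,q) = (\lambda w, p, \lambda^{-1} q)$ has the isolated fixed points $(0,X,0)$ for $X \in \MMM$. Theorem~\ref{thm:gluing} applies to $(w,p,q) \mapsto [X,w]$ and shows that $E$ realizes the algebra of functions on faces.
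\end{remark}

\section{The braid arrangement: An example}
\label{sec:Braid}

Let $\MMM_n$ be the oriented matroid of the forms $x_i - x_j$, $1 \leq i < j \leq n$, on $\KKK = V = \RR^n$. Its covectors are the ordered set partitions of $\{1,\dots,n\}$. We write $X(i,j) = -X(j,i)$ for the sign of $x_i - x_j$ on the face $X$.

\subsection{Enlarging configuration space}
The manifold $\widehat{\CCC}_n := \widehat{M}(\AAA,\RR^n)$ is glued from one copy of $(\RR \times \CC)^n$ for each ordered set partition. The point $(\xi,w)$ in the copy $X$ is identified with $(\eta,w)$ in the copy $Y$ when $X(i,j) = Y(i,j)$ for all pairs with $w_i = w_j$, and
\[
\eta_i = \xi_i + \sum_{j \,:\, w_j \neq w_i} (Y(i,j) - X(i,j)) \log|w_i - w_j| \qquad \text{for all } i.
\]
Consider a configuration of distinct points $v_i = (x_i,w_i) \in \RR \times \CC$. Choose a tope $X$ which records the vertical order of the points having the same $w$-coordinate. The configuration is sent to the point of the copy $X$ with the same $w$ and
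\[
\xi_i = x_i + \sum_{j \neq i} X(i,j) \log\big( X(i,j)(x_i - x_j) + \|v_i - v_j\| \big).
\]

\begin{corollary}
\label{cor:braid}
The $3n$-dimensional manifold $\widehat{\CCC}_n$ contains $\Conf_n(\RR^3)$ as a dense open $\symm_n$-stable subset, and $H^*(\widehat{\CCC}_n) \cong \widehat{\VVV}_{\MMM_n}$ as graded $\symm_n$-algebras. Over a field, $H^*_{\CC^*}(\widehat{\CCC}_n)$ is the quotient of $\widehat{S}[t]$ by the homogeneous ideal of the points
\[
\big( (y_e^+(X), y_e^-(X), z_e(X))_{e \in \III}, \ 1 \big), \qquad X \in \MMM_n.
\]
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:smooth}. The Rees algebra is the image of the map from $\widehat{S}[t]$ which sends $t$ to $u$ and each other variable to $u$ times the corresponding function. A homogeneous polynomial lies in the kernel exactly when it vanishes at the listed points.
\end{proof}

This answers \cite[Problem~5.3]{Rhoades} and confirms the equivariant presentation proposed after it. For $n = 2$ there are three contractible charts, any two of which meet in the same open set, homotopy equivalent to a circle. Hence $\widehat{\CCC}_2 \simeq \Theta \simeq S^2 \vee S^2$, which has the required Betti numbers $1,0,2$.

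\subsection{Koszulness}
Dorpalen-Barry \cite{DB} proved that the graded ring of functions on chambers is Koszul for every supersolvable arrangement. For the braid arrangement, Theorem~\ref{thm:presentation} gives the same property for the big ring.

\begin{corollary}
\label{cor:koszul}
Over a field, $\widehat{\VVV}_{\MMM_n}$ has a quadratic Gr\"obner basis and is therefore Koszul.
\end{corollary}

\begin{proof}
The ground set consists of the edges of the complete graph, and the circuits are its cycles. Order the edges by their larger endpoint, and then by their smaller endpoint. Let $v_e$ stand for either $y_e^+$ or $z_e$. A triangle $a < b < c$ gives the nonstandard monomials $v_{ac}v_{bc}$ and $z_{ab}v_{bc}$. By Theorem~\ref{thm:presentation}(3), it suffices to show that one of these divides each nonstandard $z_B y_N$.

Suppose (S2) fails for a cycle $c_1 < \cdots < c_s$ and an index $j$. If $m$ is the largest vertex of the cycle, then $c_{s-1} = pm$ and $c_s = qm$ with $p < q$. If $j \leq s-2$, both edges occur, and we have a divisor of the first kind. If $j = s-1$, then $qm$ occurs and $B$ contains a path from $p$ to $q$. The largest vertex of this path is either interior, giving a divisor of the first kind, or equal to $q$, giving a divisor $z_{aq}v_{qm}$ of the second kind.
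\end{proof}

The standard monomials are thus indexed by increasing forests on $\{1,\dots,n\}$ with a marked set of edges, where the larger endpoint of each marked edge is a leaf. For $n = 4$ they give the Hilbert series $1 + 12q + 36q^2 + 26q^3$, in agreement with \cite{Rhoades}.

\begin{thebibliography}{99}

\bibitem{AD} L. Anderson and E. Delucchi, Foundations for a theory of complex matroids, {\em Discrete Comput. Geom.} {\bf 48} (2012), 807--846.

\bibitem{BCK} H.-J. Bandelt, V. Chepoi, and K. Knauer, COMs: complexes of oriented matroids, {\em J. Combin. Theory Ser. A} {\bf 156} (2018), 195--237.

\bibitem{Bessis} D. Bessis, Garside categories, periodic loops and cyclic sets, arXiv:math/0610778.

\bibitem{BD} R. Bielawski and A. Dancer, The geometry and topology of toric hyperk\"ahler manifolds, {\em Comm. Anal. Geom.} {\bf 8} (2000), 727--760.

\bibitem{BLSWZ} A. Bj\"orner, M. Las Vergnas, B. Sturmfels, N. White, and G. M. Ziegler, {\em Oriented Matroids}, second edition, Cambridge University Press, 1999.

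\bibitem{BZ} A. Bj\"orner and G. M. Ziegler, Combinatorial stratification of complex arrangements, {\em J. Amer. Math. Soc.} {\bf 5} (1992), 105--149.

\bibitem{CL} B. Coron and D. Lyskov, Presheaf structures governed by oriented matroids and pseudohyperplane arrangements, arXiv:2610.31837.

\bibitem{DF} E. Delucchi and M. J. Falk, An equivariant discrete model for complexified arrangement complements, {\em Proc. Amer. Math. Soc.} {\bf 145} (2017), 955--970.

\bibitem{DB} G. Dorpalen-Barry, The Varchenko--Gel'fand ring of a cone, {\em J. Algebra} {\bf 617} (2023), 500--521.

\bibitem{DDP} G. Dorpalen-Barry, D. Dugger, and N. Proudfoot, Salvetti complexes for conditional oriented matroids, arXiv:2507.06365.

\bibitem{DPW} G. Dorpalen-Barry, N. Proudfoot, and J. Wang, Equivariant cohomology and conditional oriented matroids, {\em Int. Math. Res. Not. IMRN} (2024); arXiv:2208.04855.

\bibitem{GR} I. M. Gelfand and G. L. Rybnikov, Algebraic and topological invariants of oriented matroids, {\em Soviet Math. Dokl.} {\bf 40} (1990), 148--152.

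\bibitem{McCord} M. C. McCord, Singular homology groups and homotopy groups of finite topological spaces, {\em Duke Math. J.} {\bf 33} (1966), 465--474.

\bibitem{Moseley} D. Moseley, Equivariant cohomology and the Varchenko--Gelfand filtration, {\em J. Algebra} {\bf 472} (2017), 95--114.

\bibitem{Proudfoot} N. Proudfoot, A nonhausdorff model for the complement of a complexified hyperplane arrangement, {\em Proc. Amer. Math. Soc.} {\bf 135} (2007), 3989--3994.

\bibitem{Quillen} D. Quillen, Homotopy properties of the poset of nontrivial $p$-subgroups of a group, {\em Adv. Math.} {\bf 28} (1978), 101--128.

\bibitem{Rhoades} B. Rhoades, Big Varchenko--Gelfand rings and orbit harmonics, arXiv:2508.18602.

\bibitem{VG} A. N. Varchenko and I. M. Gelfand, Heaviside functions of a configuration of hyperplanes, {\em Funct. Anal. Appl.} {\bf 21} (1987), 255--270.

\end{thebibliography}

\end{document}
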